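\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\title[Convolution powers and the class $I_0$]{On real convolution powers of laws\\
without indecomposable components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60E07; Secondary 60E10, 60G51, 42A55}
\keywords{class $I_0$, indecomposable law, convolution power,
$\alpha$-decomposition, sign pattern, Riesz product.}

\begin{document}

\begin{abstract}
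A probability law on the line belongs to the class $I_0$ if it has no
indecomposable component. Such a law $\mu$ is infinitely divisible, so it has
a convolution power $\mu^t$ for every real $t>0$. We show that $I_0$ is not
closed under taking powers. We give an explicit absolutely continuous law
$\mu$, with an entire characteristic function, for which $\mu^t\in I_0$ holds
exactly when $t\le1$. In particular, $\mu*\mu$ has an indecomposable component
while $\mu$ has none. We determine all sets that occur as
$\{t:\mu^t\in I_0\}$. We also show that a finite positive critical exponent
exists for almost every member of a family of laws on the half-line.
An Appendix contains two further questions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\mu$ be a probability law on $\R$. A law $\alpha$ is a \emph{component} of
$\mu$ if $\mu=\alpha*\beta$ for some law $\beta$. A non-degenerate law is
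\emph{indecomposable} if it is not the convolution of two non-degenerate laws.
The class of laws without indecomposable components is denoted by $I_0$.
Khinchin \cite{Kh} proved that every law in $I_0$ is infinitely divisible. Hence
\begin{equation}\label{eq:kh}
\mu\in I_0\quad\Longleftrightarrow\quad
\text{every component of $\mu$ is infinitely divisible.}
\end{equation}
To describe $I_0$ in terms of the L\'evy measure is the central problem of the
arithmetic of probability laws; see the monographs \cite{Cu,Li,LO} and the
survey \cite{Os}. The support of the L\'evy measure in $\R\setminus\{0\}$ is
called the \emph{spectrum}.

Cram\'er \cite{Cr36} and Raikov \cite{Ra} showed that the components of normal
and of Poisson laws are, up to translation, again normal and Poisson laws.
L\'evy \cite{Le} and Raikov \cite{Ra} studied finite convolutions of Poisson
laws. Linnik proved the following general result (see \cite{Li,LO}).

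\begin{theorem}\label{thm:linnik}
Let $\mu$ be infinitely divisible with bounded spectrum. Suppose that, of any
two points of the spectrum with the same sign, one is an integer multiple of
the other. Then $\mu\in I_0$. If $\mu$ has a non-degenerate Gaussian part, this
condition is also necessary.
\end{theorem}

In the absence of a Gaussian part there are many other members. For instance,
Ostrovskii showed that it suffices for the spectrum to lie in an interval
$[a,2a]$ with $a>0$, or in a compact subset of $(0,\infty)$ which is linearly
independent over the rationals (see \cite{LO}). In the other direction,
Cram\'er \cite{Cr49} showed that $\mu\notin I_0$ if the L\'evy measure dominates
a positive multiple of Lebesgue measure on some interval $(0,a)$.

None of these conditions changes when $\mu$ is replaced by its convolution
power $\mu^t$, where $t>0$, since this only multiplies the L\'evy measure and
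the Gaussian variance by $t$. This leads to a basic question which, to our
knowledge, has remained open.

\begin{question}\label{qu}
If $\mu\in I_0$, does $\mu*\mu$ belong to $I_0$? Equivalently, is $I_0$ closed
under all positive real convolution powers?
\end{question}

The question also bears on Linnik's theory of \emph{$\alpha$-decompositions}.
This theory shows, for normal laws, Poisson laws and various other members
$\mu$ of $I_0$, that a relation
\begin{equation}\label{eq:alpha}
\hat\mu=\hat\alpha_1^{\,a_1}\cdots\hat\alpha_r^{\,a_r},
\qquad a_1,\dots,a_r>0,
\end{equation}
between characteristic functions forces all the laws $\alpha_j$ to be infinitely
divisible (see \cite{Li} and \cite[Chapter~10]{Lu}). If $\mu^t=\alpha*\beta$,
then $\hat\mu=\hat\alpha^{1/t}\hat\beta^{1/t}$. So an extension of these results
to the whole of $I_0$ would require an affirmative answer to Question~\ref{qu}.

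We show that the answer is negative. To state the result, let $\nu$ be a measure
on $\R\setminus\{0\}$ with bounded support and $\int|x|\dd\nu<\infty$, and define
the law $\Pi(\nu)$ by
\begin{equation*}
\int e^{sx}\dd\Pi(\nu)(x)=\exp\int(e^{sx}-1)\dd\nu(x),\qquad s\in\C.
\end{equation*}
Its L\'evy measure is $\nu$, its characteristic function is entire, and
$\Pi(\nu)^t=\Pi(t\nu)$. We write $\delta_x$ for the unit mass at $x$, and we put
\begin{equation}\label{eq:theta}
q_k=(k!)^2,\qquad
\theta=\sum_{k\ge1}\frac{\lfloor k^2\sqrt2\rfloor}{q_k}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(v_k)_{k\ge2}$ be positive numbers with $v_k=O(\sqrt k)$. Define
\begin{equation}\label{eq:nu}
\nu=\delta_{2\theta}+\delta_{3\theta}+\sum_{k\ge2}\lambda_k\,\delta_{-1/q_k},
\qquad \lambda_k=\frac{k^4v_k}{2\pi^2},
\end{equation}
and $\mu=\Pi(\nu)$. Then, for every real $t>0$,
\begin{equation*}
\mu^t\in I_0\quad\Longleftrightarrow\quad\sum_{k\ge2}e^{-tv_k}=\infty.
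\end{equation*}
\end{theorem}

The choice $v_k=\log k$ settles Question~\ref{qu}.

\begin{corollary}\label{cor:square}
There is a law $\mu$ with bounded spectrum and a square integrable density such
that $\mu^t\in I_0$ if and only if $t\le1$. In particular, $\mu\in I_0$ and
$\mu*\mu\notin I_0$. Moreover, $\mu$ satisfies a relation \eqref{eq:alpha} on the
whole line in which $\alpha_1$ is not infinitely divisible.
\end{corollary}

Other choices of $v_k$ give a complete description of the possible sets of
exponents.

\begin{corollary}\label{cor:sets}
The sets $\{t>0:\mu^t\in I_0\}$, where $\mu$ runs through the infinitely
divisible laws, are exactly
\begin{equation*}
\varnothing,\qquad(0,c),\qquad(0,c],\qquad(0,\infty)\qquad(0<c<\infty).
\end{equation*}
\end{corollary}

\begin{remark}
All the laws in Theorem~\ref{thm:main} have the same bounded spectrum. By
Theorem~\ref{thm:linnik}, a bounded spectrum decides membership in $I_0$ when a
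Gaussian part is present. Without a Gaussian part, it is not even enough to
know the L\'evy measure up to a constant factor, however close to $1$ that factor
may be.
\end{remark}

The measure \eqref{eq:nu} has jumps of both signs and a special arithmetic
structure. Neither feature is needed for the existence of a critical exponent.

\begin{theorem}\label{thm:half}
Let $b\ge30$ be real. For almost every sequence $u=(u_j)_{j\ge1}$ in $[1,2]$,
with respect to product Lebesgue measure, the law
\begin{equation*}
\mu=\Pi\bigg(\delta_2+\delta_3+\sum_{j\ge1}\delta_{u_jb^{-j}}\bigg)
\end{equation*}
on $[0,\infty)$ satisfies $\mu^t\in I_0$ for $0<t\le b^2/600$, and
$\mu^t\notin I_0$ for $t\ge2b^2$.
\end{theorem}

Both theorems rest on the same mechanism. For small $\varepsilon>0$, the series
$\exp(-\varepsilon z+tz^2+tz^3)$ has exactly one negative coefficient.
Convolution with the law of the small jumps removes the resulting negative mass
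if that law has a continuous density. For small $t$ the law of the small jumps
is too irregular to do so.

Several ingredients of the proofs are classical. Exponentials of polynomials
with a negative coefficient were introduced into the subject by L\'evy
\cite{Le} and Raikov \cite{Ra}. The use of the ridge inequality \eqref{eq:ridge}
is the method of Linnik and Ostrovskii \cite{LO}. It is known from work of Tucker
\cite{Tu} and Rubin that the regularity of $\mu^t$ can change with $t$; see
\cite[Section~27]{Sa}. We use Riesz products as in Sidon's theorem on lacunary
series \cite{Zy}, and we average over the sizes of the jumps in the manner of
Salem \cite{Sal}.

Section~\ref{sec:neg} contains a criterion for a law to lie outside $I_0$.
Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main},
and Theorem~\ref{thm:half} in Section~\ref{sec:half}. Two questions which we have
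not been able to answer are stated in Appendix~\ref{sec:app}.

\section{Components which are not infinitely divisible}\label{sec:neg}

In this section
\begin{equation}\label{eq:kappa}
\kappa=\sum_j\kappa_j\delta_{x_j},\qquad\kappa_j>0,\quad0<x_j<1,\quad
x_j\to0,\quad\sum_j\kappa_jx_j<\infty.
\end{equation}

\begin{proposition}\label{prop:neg}
Suppose that $\Pi(\kappa)$ has a density which is continuous on $\R$. Let $\rho$
be $\Pi(\kappa)$ or its image under $x\mapsto-x$. Then, for all $t>0$ and
$\ell\ge1$, the law $\Pi(t\delta_{2\ell}+t\delta_{3\ell})*\rho$ does not belong to
$I_0$.
\end{proposition}

We need two lemmas. The first gives the sign pattern $+-+++\cdots$.

\begin{lemma}\label{lem:sign}
Fix $t>0$ and write $\exp(-\varepsilon z+tz^2+tz^3)=\sum_{n\ge0}a_nz^n$. If
$\varepsilon>0$ is small enough, then $a_0=1$, $a_1=-\varepsilon$, $a_2\ge t$, and
$a_n>0$ for all $n\ge2$.
\end{lemma}

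\begin{proof}
The values of $a_0$ and $a_1$ are clear, and $a_2=t+\varepsilon^2/2$. Logarithmic
differentiation gives
\begin{equation}\label{eq:rec}
na_n=-\varepsilon a_{n-1}+2ta_{n-2}+3ta_{n-3}.
\end{equation}
We prove that $a_n>0$ for $n\ge2$ and that $na_n\ge ta_{n-2}$ for $n\ge4$. When
$\varepsilon=0$ we have $(a_2,a_3,a_4,a_5)=(t,t,t^2/2,t^2)$, and these inequalities
are strict for $n\le5$. They therefore hold for $n\le5$ when $\varepsilon$ is
small. Assume also that $\varepsilon\le\min(1,t/3)$.

Let $n\ge6$, and suppose that the inequalities hold for smaller indices. Then
\begin{equation*}
(n-1)a_{n-1}\le2ta_{n-3}+3ta_{n-4}\le2ta_{n-3}+3(n-2)a_{n-2},
\end{equation*}
so $a_{n-1}\le ta_{n-3}+3a_{n-2}$. Inserting this in \eqref{eq:rec} yields
$na_n\ge ta_{n-2}+2ta_{n-3}$, and the induction is complete.
\end{proof}

\begin{lemma}\label{lem:dens}
Suppose that $\Pi(\kappa)$ has a density $h$ which is continuous on $\R$. For
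every $\ell>0$ there is a constant $C$ such that
\begin{equation}\label{eq:dens}
h(w)\le C\big(h(w-\ell)+h(w+\ell)\big)\qquad\text{for all $w\in\R$.}
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ vanishes on $(-\infty,0]$. Differentiation of the Laplace
transform gives the well-known equation (cf.\ \cite{SvH})
\begin{equation}\label{eq:steutel}
wh(w)=\sum_j\kappa_jx_j\,h(w-x_j).
\end{equation}
It holds for every $w$, because both sides are continuous.

We first show that $h>0$ on $(0,\infty)$. Suppose that $h(w)=0$ with $w>0$.
Repeated use of \eqref{eq:steutel} gives $h(w-nx_j)=0$ for all $j$ and all
integers $n\ge0$. Since $x_j\to0$, it follows that $h=0$ on $[0,w]$. On the other
hand, $\Pi(\kappa)$ is the law of $\sum_jx_jN_j$, where the $N_j$ are independent
Poisson variables with means $\kappa_j$. Choose $J$ with
$\sum_{j>J}\kappa_jx_j<w$. With positive probability we have $N_j=0$ for all
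$j\le J$ and $\sum_{j>J}x_jN_j<w$. This is a contradiction.

Choose $C$ larger than the maximum of $h(w)/h(w-\ell)$ on $[\ell+1,\ell+2]$.
Suppose that this ratio takes the value $C$ somewhere on $(\ell+2,\infty)$, and
let $w$ be the first such point. Applying \eqref{eq:steutel} at $w$ and at
$w-\ell$, we get
\begin{equation*}
wh(w)\le C\sum_j\kappa_jx_j\,h(w-\ell-x_j)=C(w-\ell)h(w-\ell)=(w-\ell)h(w),
\end{equation*}
which is impossible. Thus $h(w)\le Ch(w-\ell)$ for $w\ge\ell+1$. On $[0,\ell+1]$
the continuous function $h(w)/h(w+\ell)$ is bounded. After enlarging $C$ we
obtain \eqref{eq:dens}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
Inequality \eqref{eq:dens} is invariant under reflection, so it holds for the
density $g$ of $\rho$. Take $\varepsilon$ as in Lemma~\ref{lem:sign}, with
$\varepsilon C\le\min(1,t)$, and define the finite signed measure
\begin{equation*}
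\alpha=e^{\varepsilon-2t}\sum_{n\ge0}a_n\,\delta_{n\ell}*\rho.
\end{equation*}
It has total mass $1$. It is non-negative, since
\begin{equation*}
\sum_{n\ge0}a_ng(x-n\ell)\ge g(x)-\varepsilon g(x-\ell)+tg(x-2\ell)\ge0.
\end{equation*}
A comparison of Laplace transforms shows that
\begin{equation*}
\Pi(t\delta_{2\ell}+t\delta_{3\ell})*\rho=\alpha*\Pi(\varepsilon\delta_\ell).
\end{equation*}
The L\'evy measure of the left-hand side has no atom at $\ell$. By the uniqueness
of the L\'evy measure, the component $\alpha$ is not infinitely divisible. Now
apply \eqref{eq:kh}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $t>0$, and let $\nu$ be as in \eqref{eq:nu}. Implied constants may depend on
$t$ and on the sequence $(v_k)$. We first show that a single real parameter
decides whether a component of $\mu^t$ is infinitely divisible. We then study the
law of the small jumps in order to find out when this parameter must vanish.

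\subsection{The form of the components}
We use the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{Ho}. It says that
an entire function $F$ has the form $F(s)=\langle T,e^{sx}\rangle$, with $T$ a
Schwartz distribution supported in $[a,b]$, if and only if
\begin{equation*}
|F(s)|\le C(1+|s|)^N\exp\big(\max(a\Re s,b\Re s)\big)
\end{equation*}
for some $C$ and $N$. For compactly supported $T$ it has the following
consequence:
\begin{equation}\label{eq:supp}
\langle T,e^{\sigma x}\rangle=O(e^{b\sigma})\ \text{ as }\sigma\to+\infty
\quad\Longrightarrow\quad T=0\text{ on }(b,\infty).
\end{equation}
Indeed, for large $N$ the function $e^{-bs}(1+s)^{-N}\langle T,e^{sx}\rangle$ is of
exponential type in $\Re s\ge0$, and it is bounded on the imaginary axis and on
the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in
both quadrants, and \eqref{eq:supp} follows. There is a symmetric statement for
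$\sigma\to-\infty$.

\begin{proposition}\label{prop:form}
Let $\mu^t=\alpha*\beta$. Then $\int e^{sx}\dd\alpha(x)=e^{L(s)}$, where
\begin{equation}\label{eq:form}
L(s)=as+\sum_{m=1}^3c_m\big(e^{m\theta s}-1\big)
+\sum_{k\ge2}d_k\big(e^{-s/q_k}-1\big),
\end{equation}
with $a,c_1\in\R$, with $c_2,c_3\ge0$, and with $0\le d_k\le t\lambda_k$. In the
corresponding formula for $\beta$, the coefficient of $e^{\theta s}-1$ is $-c_1$.
\end{proposition}

\begin{proof}
By Tonelli's theorem, $\alpha$ and $\beta$ have all exponential moments. Their
Laplace transforms are therefore entire. Their product has no zeros, so they can
be written as $e^{L}$ and $e^{\tilde L}$. Here $L$ and $\tilde L$ are entire, real
on $\R$ and zero at the origin, and
\begin{equation}\label{eq:sum}
L(s)+\tilde L(s)=t\int(e^{sx}-1)\dd\nu(x).
\end{equation}
Write $s=\sigma+\ii\xi$ and $\Delta(\sigma,\xi)=L(\sigma)-\Re L(\sigma+\ii\xi)$. Then
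$\Delta\ge0$, because $\alpha$ is a positive measure. The same holds for $\beta$,
and we obtain the ridge inequality
\begin{equation}\label{eq:ridge}
0\le\Delta(\sigma,\xi)\le t\int e^{\sigma x}(1-\cos\xi x)\dd\nu(x).
\end{equation}

Put $R=3\theta$. By Jensen's inequality, $L(\sigma)$ and $\tilde L(\sigma)$ are
bounded below by linear functions. Together with \eqref{eq:sum} and
\eqref{eq:ridge}, this gives $|\Re L(s)|\le C(1+|s|)e^{R|\sigma|}$. The Schwarz
integral formula on discs of radius $1$ gives a bound of the same form for $L'$.
Hence $|L(s)|\le C(1+|s|)^2e^{R|\sigma|}$. It follows that
$L(s)=\langle T,e^{sx}\rangle$ for a real distribution $T$ supported in $[-R,R]$,
and that
\begin{equation*}
\Delta(\sigma,\xi)=\big\langle(1-\cos\xi x)\,T,\,e^{\sigma x}\big\rangle.
\end{equation*}

\emph{The positive half-line.}
For $\xi=2\pi/\theta$, the right-hand side of \eqref{eq:ridge} is bounded on
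$\sigma\ge0$. By \eqref{eq:supp}, $(1-\cos(2\pi x/\theta))T=0$ on $(0,\infty)$. The
multiplier has double zeros at the multiples of $\theta$ and no other zeros. So on
$(0,\infty)$ the distribution $T$ is a combination of $\delta_{m\theta}$ and
$\delta'_{m\theta}$ for $m=1,2,3$. The contribution of this part to $L(s)$ has the
form $\sum_{m=1}^3(c_m+c_m's)e^{m\theta s}$.

\emph{The negative half-line.}
Let $\sigma\to-\infty$. For every fixed $\xi$ we have
$\Delta(\sigma,\xi)=O(e^{-\sigma/q_2})$, so $T=0$ on $(-\infty,-1/q_2)$. Since $q_l$
divides $q_k$ for $l\le k$, we also have
$\Delta(\sigma,2\pi q_k)=O_k(e^{-\sigma/q_{k+1}})$. Therefore
\begin{equation*}
(1-\cos2\pi q_kx)\,T=0\qquad\text{on }(-\infty,-1/q_{k+1}).
\end{equation*}
In the interval $(-2/q_k,-1/q_{k+1})$ the multiplier vanishes only at $-1/q_k$, to
order two. These intervals, for $k\ge2$, cover $[-1/q_2,0)$. Hence on
$(-\infty,0)$ the distribution $T$ is supported at the points $-1/q_k$, and the part
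at $-1/q_k$ contributes a term $(d_k+d_k's)e^{-s/q_k}$ to $L(s)$.

Now fix $k\ge2$ and take $\xi=2\pi q_{k-1}$. Multiplication by $1-\cos\xi x$
annihilates the parts of $T$ at $-1/q_l$ for $l<k$. The part of $T$ supported in
$[-1/q_{k+1},R]$ contributes $o(e^{-\sigma/q_k})$ to $\Delta$. Thus, as
$\sigma\to-\infty$, inequality \eqref{eq:ridge} becomes
\begin{equation*}
o(1)\le(d_k+d_k'\sigma)\Big(1-\cos\frac{2\pi}{k^2}\Big)
-d_k'\xi\sin\frac{2\pi}{k^2}\le
t\lambda_k\Big(1-\cos\frac{2\pi}{k^2}\Big)+o(1).
\end{equation*}
This forces $d_k'=0$ and $0\le d_k\le t\lambda_k$.

\emph{The origin.}
The series $\sum_kd_k(\delta_{-1/q_k}-\delta_0)$ converges as a distribution, since
$\sum_k\lambda_k/q_k<\infty$. When we subtract it, and the part on the positive
half-line, from $T$, the remainder is supported at $0$. Hence there is a real
polynomial $p$ with
\begin{equation*}
L(s)=p(s)+\sum_{m=1}^3(c_m+c_m's)e^{m\theta s}
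+\sum_{k\ge2}d_k\big(e^{-s/q_k}-1\big).
\end{equation*}
Fix $\sigma$ and let $\xi\to\infty$. By dominated convergence, both the last sum and
the right-hand side of \eqref{eq:ridge} are $o(\xi)$. Consequently
\begin{equation*}
\Re p(\sigma+\ii\xi)-\xi\sum_{m=1}^3c_m'e^{m\theta\sigma}\sin m\theta\xi=o(\xi).
\end{equation*}
Taking $\xi\in(2\pi/\theta)\Z$, we see that the polynomial $\Re p(\sigma+\ii\xi)$ does
not depend on $\xi$. As it is harmonic, $p$ has degree at most $1$. The periodic sum
over $m$ must then tend to $0$, so every $c_m'$ vanishes. Since $L(0)=0$, this
proves \eqref{eq:form}.

Finally, let $\sigma\to+\infty$ in the inequality $\Delta(\sigma,\xi)\ge0$. The choice
$\xi=\pi/\theta$ gives $c_3\ge0$, and the choice $\xi=2\pi/(3\theta)$ gives $c_2\ge0$.
The assertion about $\beta$ follows from \eqref{eq:sum}, because $\nu$ has no mass
at $\theta$.
\end{proof}

\subsection{The law of the small jumps}
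Let
\begin{equation}\label{eq:rho}
\rho=\Pi\bigg(t\sum_{k\ge2}\lambda_k\delta_{-1/q_k}\bigg),\qquad
\psi(y)=t\sum_{l\ge2}\lambda_l\big(e^{-2\pi\ii y/q_l}-1\big),
\end{equation}
so that $\varphi(y):=\int e^{2\pi\ii yx}\dd\rho(x)=e^{\psi(y)}$. We have
$2\pi^2\lambda_k(q_{k-1}/q_k)^2=v_k$. Moreover,
\begin{equation}\label{eq:tail}
2\pi^2\sum_{l>k}\lambda_l\Big(\frac{q_{k-1}}{q_l}\Big)^2
\le\sum_{j\ge1}\frac{v_{k+j}}{k^{4j}}=O\big(k^{-7/2}\big),
\end{equation}
and
\begin{equation}\label{eq:first}
\lambda_k\Big(1-\cos\frac{2\pi}{k^2}\Big)=v_k+O\big(k^{-7/2}\big).
\end{equation}
In $\psi(q_{k-1})$ the terms with $l<k$ vanish. Therefore
\begin{equation}\label{eq:rk}
\varphi(q_{k-1})=r_ke^{\ii\tau_k},\qquad\text{with $\tau_k\in\R$ and }
r_k=e^{-tv_k}(1+o(1)).
\end{equation}

\begin{lemma}\label{lem:conv}
If $\sum_ke^{-tv_k}<\infty$, then $\varphi$ is integrable.
\end{lemma}

\begin{proof}
The function
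\begin{equation*}
F_k(y)=\exp\bigg(-t\sum_{2\le l\le k}\lambda_l
\Big(1-\cos\frac{2\pi y}{q_l}\Big)\bigg)
\end{equation*}
has period $q_k$ and majorizes $|\varphi|$. So it suffices to show that the integrals
$J_k=\int_0^{q_k}F_k(y)\dd y$ are bounded. Splitting the range into $k^2$ intervals
of length $q_{k-1}$, we get $J_k=\int_0^{q_{k-1}}F_{k-1}(y)G_k(y)\dd y$, where
\begin{equation*}
G_k(y)=\sum_{n\bmod k^2}\exp\bigg(-t\lambda_k
\Big(1-\cos2\pi\Big(\frac y{q_k}+\frac n{k^2}\Big)\Big)\bigg).
\end{equation*}
The Fourier coefficients of $e^{t\lambda_k\cos x}$ are non-negative, and hence so are
those of $G_k$. Thus $G_k(y)\le G_k(0)$, and $J_k\le G_k(0)J_{k-1}$.

In $G_k(0)$, the term $n=0$ equals $1$. The terms $n=\pm1$ are $O(e^{-tv_k})$, by
\eqref{eq:first}. For $2\le|n|\le k^2/2$ we use $1-\cos2\pi x\ge8x^2$, valid for
$|x|\le1/2$, to get
\begin{equation*}
\lambda_k\Big(1-\cos\frac{2\pi n}{k^2}\Big)\ge\frac{4n^2}{\pi^2}v_k\ge(|n|-1)v_k.
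\end{equation*}
The hypothesis implies that $v_k\to\infty$. Hence $G_k(0)=1+O(e^{-tv_k})$, and the
product $\prod_kG_k(0)$ converges.
\end{proof}

\begin{lemma}\label{lem:div}
Suppose that $\sum_ke^{-tv_k}=\infty$. Let $(a_n)_{n\ge0}$ be an absolutely summable
real sequence such that the measure $\sum_na_n\delta_{n\theta}*\rho$ is non-negative.
Then $a_n\ge0$ for every $n$.
\end{lemma}

\begin{proof}
Let $3\le K\le M$ and $\omega_K,\dots,\omega_M\in\{0,\pm1\}$. We first show that
\begin{equation}\label{eq:mult}
\varphi\bigg(\sum_{k=K}^M\omega_kq_{k-1}\bigg)=
\big(1+O(K^{-1/2})\big)\prod_{k=K}^M\varphi(\omega_kq_{k-1}),
\end{equation}
uniformly in $M$ and in the $\omega_k$. We use the identity
\begin{equation*}
\psi(y+y')-\psi(y)-\psi(y')=t\sum_{l\ge2}\lambda_l
\big(e^{-2\pi\ii y/q_l}-1\big)\big(e^{-2\pi\ii y'/q_l}-1\big)
\end{equation*}
with $y=\omega_kq_{k-1}$ and $y'=\sum_{K\le j<k}\omega_jq_{j-1}$. Here
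$|y'|\le2q_{k-2}$, and the terms with $l<k$ vanish. By \eqref{eq:tail}, the modulus
of the right-hand side is at most
\begin{equation*}
\frac{8\pi^2t}{(k-1)^2}\sum_{l\ge k}\lambda_l\Big(\frac{q_{k-1}}{q_l}\Big)^2
=O\big(k^{-3/2}\big).
\end{equation*}
Summation over $k$ gives \eqref{eq:mult}.

With $r_k$ and $\tau_k$ as in \eqref{eq:rk}, consider the non-negative Riesz product
\begin{equation*}
\Phi(x)=\prod_{k=K}^M\frac{1+\cos(2\pi q_{k-1}x-\tau_k)}{1+r_k}.
\end{equation*}
Expand it in exponentials, integrate, and apply \eqref{eq:mult} to each term. The
absolute values of the main terms add up to
\begin{equation*}
\prod_{k=K}^M(1+r_k)^{-1}\sum_\omega\prod_{k=K}^M(r_k/2)^{|\omega_k|}=1.
\end{equation*}
Hence, uniformly in $M$ and in $y\in\R$,
\begin{equation}\label{eq:riesz}
\int\Phi(x+y)\dd\rho(x)=
\prod_{k=K}^M\frac{1+r_k\cos2\pi q_{k-1}y}{1+r_k}+O(K^{-1/2}).
\end{equation}
The product lies in $[0,1]$, and it equals $1$ at $y=0$. By \eqref{eq:theta},
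\begin{equation*}
q_{k-1}\theta\equiv\sqrt2+O(k^{-2})\pmod1.
\end{equation*}
So for every integer $m\ne0$ we have
$\cos2\pi q_{k-1}m\theta\to\cos2\pi m\sqrt2<1$ as $k\to\infty$. Since
$\sum_kr_k=\infty$, the product in \eqref{eq:riesz} at $y=m\theta$ tends to $0$ as
$M\to\infty$.

Fix $j\ge0$. The hypothesis gives
\begin{equation*}
0\le\sum_{n\ge0}a_n\int\Phi\big(x+(n-j)\theta\big)\dd\rho(x).
\end{equation*}
Let $M\to\infty$. By \eqref{eq:riesz} and dominated convergence,
$a_j\ge-CK^{-1/2}\sum_n|a_n|$, with $C$ independent of $K$. Letting $K\to\infty$, we
obtain $a_j\ge0$.
\end{proof}

\subsection{Completion of the proof}
We have $\mu^t=\Pi(t\delta_{2\theta}+t\delta_{3\theta})*\rho$, with $\rho$ as in
\eqref{eq:rho} and $\theta>1$.

If $\sum_ke^{-tv_k}<\infty$, then $\rho$ has a continuous density by
Lemma~\ref{lem:conv}. Proposition~\ref{prop:neg} shows that $\mu^t\notin I_0$.

Suppose now that $\sum_ke^{-tv_k}=\infty$, and let $\mu^t=\alpha*\beta$. In the
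notation of Proposition~\ref{prop:form}, write
$\exp(c_1z+c_2z^2+c_3z^3)=\sum_{n\ge0}a_nz^n$. A comparison of Laplace transforms
gives
\begin{equation*}
e^{-c_1-c_2-c_3}\sum_{n\ge0}a_n\delta_{n\theta}*\rho=
\delta_{-a}*\alpha*\Pi\bigg(\sum_{k\ge2}(t\lambda_k-d_k)\delta_{-1/q_k}\bigg).
\end{equation*}
The right-hand side is a probability law. By Lemma~\ref{lem:div}, $c_1=a_1\ge0$. The
same argument for $\beta$ gives $-c_1\ge0$. Thus $c_1=0$, and \eqref{eq:form} shows
that $\alpha$ is infinitely divisible. By \eqref{eq:kh}, $\mu^t\in I_0$.
Theorem~\ref{thm:main} is proved.\qed

\subsection{The proofs of Corollaries \ref{cor:square} and \ref{cor:sets}}
Take $v_k=\log k$. The series $\sum_kk^{-t}$ diverges exactly when $t\le1$. By
Lemma~\ref{lem:conv} with $t=2$, the function $|\hat\mu|^2$ is integrable, so $\mu$
has a square integrable density. As $\mu*\mu\notin I_0$, we can write
$\mu*\mu=\alpha_1*\alpha_2$ with $\alpha_1$ not infinitely divisible. Then
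$\hat\mu=\hat\alpha_1^{1/2}\hat\alpha_2^{1/2}$, where the powers are defined by the
continuous logarithms. This proves Corollary~\ref{cor:square}.

If $s<t$, then $\mu^s$ is a component of $\mu^t$. So $\mu^t\in I_0$ implies
$\mu^s\in I_0$, and only the sets listed in Corollary~\ref{cor:sets} can occur. The
choices
\begin{equation*}
v_k=\sqrt k,\qquad v_k=\frac{\log k+2\log\log(k+1)}c,\qquad
v_k=\frac{\log k}c,\qquad v_k=1
\end{equation*}
in Theorem~\ref{thm:main} give $\varnothing$, $(0,c)$, $(0,c]$ and $(0,\infty)$,
respectively.\qed

\section{Laws on the half-line}\label{sec:half}

Throughout this section $b\ge30$ and $x_j=u_jb^{-j}$. The phrase ``almost every''
refers to the sequence $u$.

\subsection{Three lemmas}
The first lemma deals with large exponents.

\begin{lemma}\label{lem:smooth}
For almost every $u$, the law $\Pi(t\sum_j\delta_{x_j})$ has an integrable
characteristic function for all $t\ge2b^2$.
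\end{lemma}

\begin{proof}
The modulus of the characteristic function at $\xi$ is
$\prod_je^{-t(1-\cos\xi x_j)}$, so it suffices to take $t=2b^2$. The mean of
$e^{-t(1-\cos x)}$ over an interval of length at least $2\pi$ is at most twice its
mean over a period. It is therefore at most
\begin{equation*}
\frac1\pi\int_{\R}e^{-2tx^2/\pi^2}\dd x=\sqrt{\frac\pi{2t}}<\frac{0.9}b.
\end{equation*}
If $2\pi b^m\le|\xi|<2\pi b^{m+1}$, this bound applies to the average over $u_j$ of
each of the first $m$ factors. The average of the whole product over $u$ is then at
most $(0.9/b)^m$. This bound is integrable in $\xi$, and Tonelli's theorem finishes
the proof.
\end{proof}

For an integer sequence $n=(n_j)_{j\ge0}$ with $n_j=O(j)$, put
\begin{equation*}
S(n)=n_0+\sum_{j\ge1}n_jx_j.
\end{equation*}

\begin{lemma}\label{lem:rel}
For almost every $u$, the only integer sequence $n$ with
\begin{equation}\label{eq:rel}
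S(n)=0\qquad\text{and}\qquad
\limsup_{m\to\infty}\frac1m\sum_{j=1}^m|n_j|<\frac b6
\end{equation}
is the zero sequence.
\end{lemma}

\begin{proof}
Put $A=b/6$ and $\eta_m=2A\sum_{j>m}jb^{-j}=O(mb^{-m})$. For $1\le i\le m$, let
$\Omega_{i,m}$ be the set of those $u$ for which there is a vector
$(n_1,\dots,n_m)\in\Z^m$ with
\begin{equation*}
n_i\ne0,\qquad\sum_{j=1}^m|n_j|\le Am,\qquad
\operatorname{dist}\bigg(\sum_{j=1}^mn_jx_j,\Z\bigg)\le\eta_m.
\end{equation*}
A non-zero solution of \eqref{eq:rel} has $n_i\ne0$ for some $i\ge1$, and
$|n_j|\le Aj$ for all large $j$. If such a solution exists, then $u\in\Omega_{i,m}$
for all large $m$. So it suffices to prove that, for fixed $i$, the measure of
$\Omega_{i,m}$ tends to $0$.

With $z=A/(A+1)$, the number of vectors satisfying $\sum_j|n_j|\le Am$ is at most
\begin{equation*}
z^{-Am}\bigg(\sum_{n\in\Z}z^{|n|}\bigg)^m\le\big(e(2A+1)\big)^m.
\end{equation*}
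Fix such a vector with $n_i\ne0$, and fix all $u_j$ with $j\ne i$. Then
$\sum_jn_jx_j$ is uniformly distributed on an interval of length at least $b^{-i}$.
It is within $\eta_m$ of an integer with probability at most $4b^i\eta_m$. Since
$e(2A+1)=e(b/3+1)<b$ for $b\ge30$, the measure of $\Omega_{i,m}$ tends to $0$.
\end{proof}

For $t>0$, let $N=(N_j)_{j\ge0}$ be a sequence of independent random variables, where
$N_0$ has the law $\Pi(t\delta_2+t\delta_3)$ and each $N_j$ with $j\ge1$ is Poisson
with mean $t$. Then $S(N)$ has the law $\mu^t$ of Theorem~\ref{thm:half}. The next
lemma is of a classical type (cf.\ \cite{Cu}), and we include its short proof.

\begin{lemma}\label{lem:fin}
Let $V$ and $W$ be independent random vectors in $\Z^{m+1}$ whose sum has the law of
$(N_0,\dots,N_m)$. Then $V$ is infinitely divisible.
\end{lemma}

\begin{proof}
For each $j$, the variables $V_j$ and $W_j$ are bounded below, and their smallest
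values add up to $0$. After opposite translations we may assume that all coordinates
of $V$ and $W$ are non-negative. Their generating functions $G$ and $H$ are then
entire, and
\begin{equation*}
G(z)H(z)=\exp\bigg(t(z_0^2+z_0^3-2)+t\sum_{j=1}^m(z_j-1)\bigg).
\end{equation*}
In particular $G$ has no zeros. If $r\ge1$ and all $|z_j|\le r$, then
$|G(z)|\le G(r,\dots,r)H(r,\dots,r)\le e^{Cr^3}$. Hence $G=e^P$, where $P$ is a real
polynomial of degree at most $3$.

Let $j\ge1$, and give positive values to all variables other than $z_j$. After
normalization, $G$ and $H$ become the generating functions of two components of a
Poisson law with mean $t$. Raikov's theorem shows that
$0\le\partial P/\partial z_j\le t$. A polynomial which is bounded on the positive
orthant is constant. Thus
\begin{equation*}
P(z)=c_0+c_1z_0+c_2z_0^2+c_3z_0^3+\sum_{j=1}^md_jz_j,\qquad d_j\ge0.
\end{equation*}
The coefficients of $z_0$ in $G$ and $H$ are $c_1G(0)$ and $-c_1H(0)$, so $c_1=0$. The
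coefficients of $z_0^2$ and $z_0^3$ in $G$ are then $c_2G(0)$ and $c_3G(0)$, so
$c_2,c_3\ge0$. Therefore $V$ has a compound Poisson law.
\end{proof}

\subsection{The proof of Theorem \ref{thm:half}}
Fix $u$ for which the conclusions of Lemmas~\ref{lem:smooth} and~\ref{lem:rel} hold.
If $t\ge2b^2$, then $\mu^t\notin I_0$ by Proposition~\ref{prop:neg} with $\ell=1$.

Let $t\le b^2/600$, so that $4\sqrt t<b/6$. Let $\mathcal D$ be the Borel set of all
integer sequences $n$ with
\begin{equation*}
\limsup_{m\to\infty}\frac1m\sum_{j=1}^m|n_j-t|\le\sqrt t.
\end{equation*}
Since $\mathbb E|N_1-t|\le\sqrt t$, the law of large numbers shows that
$N\in\mathcal D$ almost surely. By Lemma~\ref{lem:rel}, the map $S$ is injective on
$\mathcal D$. An injective Borel map between standard Borel spaces has a Borel image
and a Borel inverse \cite[Section~15.A]{Ke}. Let $E=S(\mathcal D)$, and let
$D\colon E\to\mathcal D$ be the inverse of $S$. Lemma~\ref{lem:rel} also shows that,
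for $w_1,\dots,w_4\in E$,
\begin{equation}\label{eq:four}
w_1+w_2=w_3+w_4\quad\Longrightarrow\quad D(w_1)+D(w_2)=D(w_3)+D(w_4).
\end{equation}

Let $Y$ and $Z$ be independent random variables whose sum has the law $\mu^t$. Then
$Y+Z\in E$ almost surely, and $D(Y+Z)$ has the law of $N$. By Fubini's theorem there
are real numbers $y$ and $z$ such that $y+z\in E$ and such that, almost surely,
$Y+z\in E$ and $y+Z\in E$. From \eqref{eq:four} we get
\begin{equation*}
D(Y+Z)=V+W,\qquad V=D(Y+z),\quad W=D(y+Z)-D(y+z).
\end{equation*}
The sequences $V$ and $W$ are independent. By Lemma~\ref{lem:fin}, the vector
$(V_0,\dots,V_m)$ is infinitely divisible for every $m$. Hence
\begin{equation*}
Y+z=\lim_{m\to\infty}\bigg(V_0+\sum_{j=1}^mV_jx_j\bigg)
\end{equation*}
is an almost sure limit of infinitely divisible variables, and so it is infinitely
divisible. By \eqref{eq:kh}, $\mu^t\in I_0$. Theorem~\ref{thm:half} is proved.\qed

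\appendix
\section{Further questions on critical exponents}\label{sec:app}

\subsection{Finite L\'evy measures}
Proposition~\ref{prop:neg} needs a continuous density, and hence an infinite L\'evy
measure. Our examples therefore leave the following case of Question~\ref{qu}
undecided.

\begin{question}
If a compound Poisson law belongs to $I_0$, do all its positive real convolution
powers belong to $I_0$?
\end{question}

\subsection{The critical exponent on the half-line}
For the laws of Theorem~\ref{thm:half}, put $t_c=\sup\{t:\mu^t\in I_0\}$. We have shown
that $1/600\le t_c/b^2\le2$ for almost every $u$.

\begin{question}
For fixed $b$, does $t_c$ take the same value for almost every $u$? If so, does
$t_c/b^2$ have a limit as $b\to\infty$?
\end{question}

\end{document}
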